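\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Res}{\mathrm{Res}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ord}{\mathcal{O}}

\title{Long Wave Transport and the NLS Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cummings and Wayne \cite{CW} that the nonlinear Schr\"odinger equation describes wave packets in a quasilinear model of water waves of finite depth. The long waves that resonate with the packet travel faster than it does, and we control them by integrating along their characteristics. This replaces the Fourier weight and the second normal form of earlier proofs. No amplitude equation beyond NLS is needed, and the envelope need only lie in $H^3$.
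\end{abstract}

\section{Introduction}

Gravity waves on a fluid of unit depth have the dispersion relation $\omega(k)=\mathrm{sgn}(k)\sqrt{k\tanh k}$. Schneider and Wayne \cite{SW} studied a model equation with this dispersion relation. In terms of the real, antisymmetric operator $\Omega$ with symbol $i\omega(k)$, it reads
\begin{equation}\label{system}
\partial_t u=\Omega v,\qquad \partial_t v=\Omega(u+u^2).
\end{equation}
Small wave packets with wave number $k_0>0$ should be close to
\[
\epsilon\Psi_{NLS}=\epsilon A(X,T)\,e^{i(k_0x+\omega_0t)}\phi(k_0)+c.c.,\qquad X=\epsilon(x+c_gt),\quad T=\epsilon^2t,
\]
where $c.c.$ is the complex conjugate and the envelope solves
\begin{equation}\label{NLS}
\partial_TA=i\nu_1\partial_X^2A+i\nu_2A|A|^2 .
\end{equation}
For the eigenvector $\phi(k_0)=(1,1)$ the constants are
\[
\omega_0=\omega(k_0),\quad c_g=\omega'(k_0),\quad \nu_1=-\frac{\omega''(k_0)}2,\quad
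\nu_2=\omega_0\Big(\frac{2}{c_g^2-1}+\frac{\omega(2k_0)^2}{4\omega_0^2-\omega(2k_0)^2}\Big).
\]
For $\phi(k_0)=(1,-1)$ all four change sign.

The approximation must be followed for times of order $\epsilon^{-2}$. The obstacles are that the nonlinearity is quadratic, that it loses half a derivative, and that the packet resonates with waves of wave number near zero. We prove the following.

\begin{theorem}\label{main}
Fix $k_0,C_1,T_0>0$ and either choice of $\phi(k_0)$. There are $C_2,\epsilon_0>0$ with the following property. Let $A\in C([0,T_0],H^3(\mathbb R,\mathbb C))$ solve \eqref{NLS} with $\sup_T\|A(T)\|_{H^3}\le C_1$, and let $0<\epsilon<\epsilon_0$. Then there is an open ball of radius $\epsilon^2$ in $H^2\times H^2$ such that, for each $(f,g)$ in it, \eqref{system} has a unique solution in $C([0,T_0/\epsilon^2],H^2\times H^2)$ with $(u,v)(0)=\epsilon\Psi_{NLS}(0)+(f,g)$. This solution satisfies
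\begin{equation}\label{goal}
\sup_{0\le t\le T_0/\epsilon^2}\|(u,v)(t)-\epsilon\Psi_{NLS}(t)\|_{H^2}\le C_2\epsilon^{3/2},
\end{equation}
and the same bound holds in the supremum norm.
\end{theorem}

This contains Theorem 1 of \cite{CW}, which assumes $A\in H^6$ and states the bound in the supremum norm.

The NLS equation was derived for water waves by Zakharov \cite{Z}. It was justified by Totz and Wu \cite{TW} in infinite depth, and by D\"ull, Schneider and Wayne \cite{DSW} and D\"ull \cite{D} in finite depth. For \eqref{system}, the result of \cite{SW} covers part of the interval $[0,T_0]$, and Cummings and Wayne reached all of it. The closest other works are those of D\"ull and He{\ss} \cite{DH} on an equation with the same resonances, and of He{\ss} \cite{H} on a general class of systems of the form \eqref{system}. The proofs in \cite{SW,CW,DH,H} treat the resonance in a common way, for which see also \cite{DS}. They rescale the error by a weight of size $\epsilon$ at $k=0$. The inverse weight makes some higher order terms too large, and these require a second normal form or a further integration by parts in time. They also rely on an ansatz of high order.

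Our proof uses the inequality $|c_g|<1=\omega'(0)$ instead. A long wave crosses the packet in a time of order $\epsilon^{-1}$, a fraction $\epsilon$ of the whole interval. The Cauchy--Schwarz inequality along its path therefore gains $\epsilon^{1/2}$ when the packet generates the long wave, and another $\epsilon^{1/2}$ when the long wave acts back on the packet. Together these supply the power of $\epsilon$ that the resonant term lacks. Transversality estimates of this kind are classical. They underlie local smoothing and the spatial half of the space-time resonance method \cite{GMS}, of which \cite{CW} uses only the temporal half. We have not seen them used in place of the weight.

The other ingredients are adapted from earlier work. We use the normal forms of Shatah \cite{Sh} and the modified energy method of Hunter, Ifrim, Tataru and Wong \cite{HITW}. As in \cite{DH}, the normal form is cut off at wave number $\epsilon$ and may lose derivatives at the $L^2$ level. The factor $1+2u$ in the energy comes from \cite{CW}, where it is credited to Craig. Combining a low order ansatz and an $H^3$ envelope with a modified energy for the solution itself follows Ifrim and Tataru \cite{IT}, who treat infinite depth. No result of these papers is assumed below.

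Section 2 constructs the approximation. Section 3 defines the energy, and Section 4 bounds its derivative apart from two terms involving long waves. These are estimated in Section 5, and Section 6 closes the argument. The Appendix contains two symbol bounds and the standard arguments for existence and uniqueness.

\textbf{Notation.} Let $\widehat h(k)=\frac1{2\pi}\int he^{-ikx}dx$, and call its support the spectrum of $h$. The $L^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The norm $\|h\|_W=\int(1+|k|)|\widehat h|\,dk$ is an algebra norm, and $\|h\|_{L^\infty}\le\|h\|_W\lesssim\|h\|_{H^2}$. The operator $P_\mu$ has symbol $\chi(k/\mu)$, where $0\le\chi\le1$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Constants in $\lesssim$ and $\Ord$ depend only on $k_0,C_1,T_0$, and $\epsilon$ is small in terms of these.

\section{Setup and Residual Estimates}

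The symmetry $(u,v)(x)\mapsto(u,-v)(-x)$ exchanges the two choices of $\phi(k_0)$, with $A$ replaced by $\overline{A(-X,T)}$. We may therefore take $\phi(k_0)=(1,1)$.

The function $\omega$ is smooth, odd and increasing, with $\omega(k)=k+\Ord(k^3)$. It is strictly concave for $k>0$, since
\[
\frac{\omega''}{\omega}=-\frac1{\cosh^2k}-\frac14\Big(\frac1k-\frac2{\sinh 2k}\Big)^2 .
\]
Hence $0<c_g<1$, $\omega(jk_0)<j\omega_0$ for $j\ge2$, and
\begin{equation}\label{omega}
|\omega(k)|\le\min(|k|,|k|^{1/2}),\qquad 0\le\omega'(k)\le\min(1,|k|^{-1/2}).
\end{equation}

To obtain existence along with the estimates, fix $L\ge1+8k_0$ and redefine $\omega(k)$ to be $\pm\omega(L)$ for $\pm k>L$. This preserves \eqref{omega} and concavity. It turns \eqref{system} into an ordinary differential equation in $H^2\times H^2$, whose solutions are $C^1$ in time and continue as long as they stay bounded. No constant will depend on $L$, and we let $L\to\infty$ at the end.

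Put $U=(U_+,U_-)$ with $U_\pm=(u\pm v)/2$, and $\Lambda=\mathrm{diag}(\Omega,-\Omega)$. We identify a scalar $h$ with the pair $(h,h)$. Then
\[
\partial_tU=\Lambda(U+\tfrac12u^2),\qquad u=U_++U_-.
\]
Let $a$ be obtained from $A$ by restricting its Fourier transform in $X$ to $[-k_0/(12\epsilon),k_0/(12\epsilon)]$, and set
\[
\e=e^{i(k_0x+\omega_0t)},\qquad \psi=\epsilon\, a(X,T)\,\e+c.c.
\]

\begin{lemma}\label{ansatz}
There is a real $U^a\in C^1([0,T_0/\epsilon^2],H^2\times H^2)$ with spectrum in $[-4k_0,4k_0]$ such that, with $u^a=U^a_++U^a_-$, $v^a=U^a_+-U^a_-$ and $\Res=-\partial_tU^a+\Lambda(U^a+\frac12(u^a)^2)$,
\begin{gather}
\|(u^a,v^a)-\epsilon\Psi_{NLS}\|_{H^2}\lesssim\epsilon^{3/2},\label{close}\\
\|\psi\|_W\lesssim\epsilon,\qquad \|U^a-(\psi,0)\|_W\lesssim\epsilon^2,\qquad \|(\partial_t-\Omega)\psi\|_W\lesssim\epsilon^3,\label{size}\\
\|\Res\|_{H^2}\lesssim\epsilon^{7/2},\qquad \|P_\mu\Res\|\lesssim\epsilon^{9/2}\quad\text{for }\mu\le k_0/4.\label{res}
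\end{gather}
\end{lemma}

\begin{proof}
The profile $a$ is bounded in $H^3$, $\partial_Ta$ is bounded in $H^1$, and $\|a-A\|_{H^2}\lesssim\epsilon$. Up to errors $\Ord(\epsilon)$ in $L^2(dX)$, it satisfies \eqref{NLS} and hence
\begin{equation}\label{mass}
\partial_T|a|^2=-2\nu_1\partial_X\,\mathrm{Im}(\bar a\,\partial_Xa).
\end{equation}
For $\sigma=\pm$, and with $\delta_{\sigma+}$ the Kronecker symbol, take
\[
U^a_\sigma=\delta_{\sigma+}\psi+\epsilon^2\alpha_\sigma|a|^2+\epsilon^3G_{0\sigma}
+\Big(\epsilon^2\gamma_\sigma a^2\e^2+\epsilon^3\sum_{j=1}^3G_{j\sigma}\e^j+c.c.\Big).
\]
Write $\alpha=\alpha_++\alpha_-$, $\gamma=\gamma_++\gamma_-$ and $d_{j\sigma}=j\omega_0-\sigma\omega(jk_0)$. We expand $\Omega(G\e^j)=\e^j\,i\omega(jk_0-i\epsilon\partial_X)G$ by Taylor's formula. Up to conjugation, the terms of $\Res_\sigma$ through order $\epsilon^3$, and through order $\epsilon^4$ for $j=0$, are
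\[
\begin{array}{ll}
\epsilon^2\e^2:& i\big(\tfrac12\sigma\omega(2k_0)-d_{2\sigma}\gamma_\sigma\big)a^2,\\[2pt]
\epsilon^3\e^0:& \big((\sigma-c_g)\alpha_\sigma+\sigma\big)\partial_X|a|^2,\\[2pt]
\epsilon^3\e^1:& -id_{1\sigma}G_{1\sigma}+i\sigma\omega_0(\alpha+\gamma)|a|^2a+\delta_{\sigma+}(i\nu_1\partial_X^2a-\partial_Ta),\\[2pt]
\epsilon^3\e^2:& -id_{2\sigma}G_{2\sigma}+\big(\sigma\omega'(2k_0)(\gamma_\sigma+\tfrac12)-c_g\gamma_\sigma\big)\partial_X(a^2),\\[2pt]
\epsilon^3\e^3:& -id_{3\sigma}G_{3\sigma}+i\sigma\omega(3k_0)\gamma a^3,\\[2pt]
\epsilon^4\e^0:& (\sigma-c_g)\partial_XG_{0\sigma}-\alpha_\sigma\partial_T|a|^2.
\end{array}
\]
Here $\sigma\ne c_g$, and $d_{1+}$ is the only divisor that vanishes. Choose $\gamma_\sigma$ and $\alpha_\sigma$ to cancel the first two lines. This gives $\omega_0(\alpha+\gamma)=\nu_2$, so the third line with $\sigma=+$ is $\Ord(\epsilon)$ by \eqref{NLS}. Put $G_{1+}=0$, and choose the other $G_{j\sigma}$ with $j\ge1$ to cancel their lines. By \eqref{mass}, the last line is $\Ord(\epsilon)$ for $G_{0\sigma}=2\nu_1\alpha_\sigma(c_g-\sigma)^{-1}\mathrm{Im}(\bar a\,\partial_Xa)$.

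All these profiles and their products are bounded in $H^2$, with $T$-derivatives bounded in $L^2$. The Taylor remainder of order $p$ is $\Ord(\epsilon^p\|G\|_{H^p})$ in $L^2(dX)$. We use $p=3$ for $a$, $a^2$ and $|a|^2$, and $p=2$ otherwise. Thus $\Res=\sum_{|j|\le6}Z_j\e^j$, where $Z_j=\Ord(\epsilon^4)$ and $Z_0=\Ord(\epsilon^5)$ in $L^2(dX)$. The spectrum of $Z_j\e^j$ lies within $k_0/2$ of $jk_0$, and passing to $L^2(dx)$ costs $\epsilon^{-1/2}$. This proves \eqref{res}, and the same scaling gives \eqref{close}.

Finally, $\|G\e^j\|_W\lesssim\|G\|_{H^1(dX)}$ for these band-limited functions, and $(\partial_t-\Omega)(\epsilon a\e)=\epsilon^3G\e$ with $G$ bounded in $H^1$. This gives \eqref{size}.
\end{proof}

The error $R=U-U^a$ satisfies
\begin{equation}\label{error}
\partial_tR=\Lambda(R+n)+\Res,\qquad n=u^ar+\tfrac12r^2,\qquad r=R_++R_-.
\end{equation}
We center the ball in Theorem \ref{main} at $(u^a,v^a)(0)-\epsilon\Psi_{NLS}(0)$, so that $\|R(0)\|_{H^2}\le\epsilon^2$. In Sections 3--5 we work on an interval $[0,t_*]\subset[0,T_0/\epsilon^2]$ on which
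\begin{equation}\label{boot}
\|R(t)\|_{H^2}\le\epsilon^{11/8}.
\end{equation}
On this interval $\|U\|_W\lesssim\epsilon$ and, since $u^a$ is band-limited, $\|n\|_{H^2}\lesssim\epsilon\|R\|_{H^2}$.

\section{The Energy}

Let $M$ be the multiplier with symbol $M(k)=\max(|k|-16k_0,0)^2$, so that $MU=MR$. The energy is $E=E_0+E_1+E_2$, where
\begin{align*}
E_0&=\|R+B(\psi,R)\|^2+\frac13\int r^3\,dx,\\
E_1&=\frac12\int(1-u)\big((1+2u)(Mu)^2+(Mv)^2\big)\,dx,\\
E_2&=-\T_{q/\Phi}(U,U,U).
\end{align*}
The first piece controls $\|R\|$. It is the Hamiltonian of \eqref{system} evaluated at the error, with a normal form correction $B$. The second controls the high wave numbers, and the third cancels the cubic terms in $\partial_tE_1$. We now define the two corrections.

For $k_1+k_2+k_3=0$ and signs $\sigma_1,\sigma_2,\sigma_3$, put
\[
\Phi=\sum_{j=1}^3\sigma_j\omega(k_j),\qquad m=\min_j|k_j|,\qquad N=\max_j|k_j|.
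\]
By Lemma \ref{phase} in the Appendix, $|\Phi|\gtrsim\min(1,m)$ whenever $N\ge k_0/2$.

For a pair $F$ and a function $h$ with spectrum within $k_0/12$ of $\pm k_0$, define
\[
\widehat{B_\sigma(h,F)}(k)=\sum_{\tau=\pm}\int b\,\big(1-\chi(\ell/\epsilon)\big)\widehat h(k-\ell)\widehat F_\tau(\ell)\,d\ell,\qquad
b=\frac{\sigma\omega(k)}{\sigma\omega(k)-\omega(k-\ell)-\tau\omega(\ell)}.
\]
This is real when $h$ and $F$ are. The denominator has modulus $\gtrsim\min(1,|k|,|\ell|)$ and $k-\ell$ is bounded, so \eqref{omega} gives $(1+|\omega(k)|)|b|\lesssim|\ell|+|\ell|^{-1}$. Let $Q$ have symbol $(1-\chi(\ell/\epsilon))/|\ell|$. Young's inequality and the bound $\|\widehat G\|_{L^1}^2\lesssim\|G\|\,\|\partial_xG\|$, applied to $G=QF$, yield
\begin{align}
\|B(h,F)\|&\lesssim\|h\|_W\big(\|F\|_{H^1}+\|QF\|\big),\label{B2}\\
\|\Lambda B(h,F)\|_{L^\infty}&\lesssim\|h\|_W\big(\|F\|_{H^2}+\|QF\|^{1/2}\|F\|^{1/2}\big).\label{Binf}
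\end{align}
We also have $\|QF\|\le\epsilon^{-1}\|F\|$ and $\|Q\Lambda F\|\le\|F\|$. In particular $\|B(\psi,R)\|\lesssim\|R\|_{H^1}$.

Next, for a symbol $p$, define
\[
\T_p(F,G,H)=2\pi\sum_{\sigma_1,\sigma_2,\sigma_3}\iint p\,\widehat F_{\sigma_1}(k_1)\widehat G_{\sigma_2}(k_2)\widehat H_{\sigma_3}(k_3)\,dk_1dk_2 .
\]
The symbol in $E_2$ is given by $q=q_1+q_2+q_3$, with
\begin{align*}
q_1&=\tfrac12\sigma_1(1-\sigma_2\sigma_3)\,\omega(k_1)M(k_2)M(k_3),\\
q_2&=-\sigma_3\big(\omega(k_2)+\omega(k_3)\big)M(k_2)M(k_3),\\
q_3&=-\sigma_3\,\omega(k_3)M(k_3)\big(M(k_3)-M(k_1)-M(k_2)\big).
\end{align*}
The quotient $q/\Phi$ is real and even, so $E_2$ is real. It vanishes unless $N>16k_0$, and then the two largest $|k_j|$ are at least $N/2>8k_0$. By Lemma \ref{symbol} in the Appendix, each of the symbols $p=q/\Phi$ and $p=i\sigma_j\omega(k_j)q/\Phi$ is $\Ord((1+m)N^4)$. For these symbols, Young's inequality with the factor of smallest wave number in $L^1$ gives
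\begin{equation}\label{tri}
|\T_p(F,G,H)|\lesssim\|F\|_W\|G\|_*\|H\|_*+\|F\|_*\|G\|_W\|H\|_*+\|F\|_*\|G\|_*\|H\|_W,
\end{equation}
where $\|F\|_*=\|k^2\widehat F\|_{L^2(|k|>8k_0)}$. Since $U=U^a+R$ and $u^2=(u^a)^2+2n$,
\begin{equation}\label{inputs}
\|U\|_W\lesssim\epsilon,\qquad\|U\|_*\lesssim\|R\|_{H^2},\qquad\|u^2\|_W\lesssim\epsilon^2,\qquad\|u^2\|_*\lesssim\epsilon\|R\|_{H^2}.
\end{equation}
Thus $E_2$ and $\int r^3$ are $\Ord(\epsilon\|R\|_{H^2}^2)$, while $E_1$ is comparable to $\|MR\|^2$. It follows that
\begin{equation}\label{coercive}
|E|\lesssim\|R\|_{H^2}^2\lesssim E+\|B(\psi,R)\|^2 .
\end{equation}

\section{Evolution of the Energy}

\begin{proposition}\label{evolution}
On $[0,t_*]$,
\[
\partial_tE\lesssim\epsilon^5+\epsilon^2\|R\|_{H^2}^2+\epsilon^{-2}\|\psi P_\epsilon r\|^2+\|\Lambda B(\psi,R)\|_{L^\infty}\|R\|^2 .
\]
\end{proposition}

\begin{proof}
We begin with $E_0$. The symbol $b$ was chosen so that
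\[
B(\Omega\psi,R)+B(\psi,\Lambda R)-\Lambda B(\psi,R)=-\Lambda\big(\psi(1-P_\epsilon)r\big).
\]
By \eqref{error}, $S=R+B(\psi,R)$ therefore solves $\partial_tS=\Lambda(S+\frac12r^2)+G$, where
\[
G=\Lambda(\psi P_\epsilon r)+\Lambda\big((u^a-\psi)r\big)+B\big((\partial_t-\Omega)\psi,R\big)+B(\psi,\Lambda n)+B(\psi,\Res)+\Res .
\]
The first term is $\Ord(\|\psi P_\epsilon r\|)$ in $L^2$, because it is band-limited. By Lemma \ref{ansatz}, \eqref{B2} and the two bounds on $Q$, the next three are $\Ord(\epsilon^2\|R\|_{H^2})$ and the last two are $\Ord(\epsilon^{7/2})$. The components of $\Lambda n$ sum to zero, so $\partial_t\frac13\int r^3=\langle\Lambda R+\Res,r^2\rangle$. The antisymmetry of $\Lambda$ now gives
\[
\partial_tE_0=2\langle S,G\rangle+\langle\Res-\Lambda B(\psi,R),r^2\rangle .
\]
This has the required bound, since $2\langle S,G\rangle\le\epsilon^2\|S\|^2+\epsilon^{-2}\|G\|^2$ and $\|S\|\lesssim\|R\|_{H^2}$.

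For $E_1$, let $w=Mu$, $z=Mv$ and $c=M(u^2)-2uMu$. Then
\[
\partial_tw=\Omega z,\qquad\partial_tz=\Omega\big((1+2u)w+c\big).
\]
Using antisymmetry again,
\begin{align*}
\partial_tE_1={}&\int\tfrac12(\Omega v)(w^2-z^2)+z[\Omega,u]w+z\,\Omega c\;dx\\
&+\int-2u(\Omega v)w^2+2z[\Omega,u](uw)-uz\,\Omega c\;dx .
\end{align*}
The quadratic expression $c$ has symbol $M(k_1+k_2)-M(k_1)-M(k_2)$. Substituting $u=\sum_\sigma U_\sigma$ and $v=\sum_\sigma\sigma U_\sigma$ shows that the three terms on the first line are $\T_{iq_j}(U,U,U)$, $j=1,2,3$.

Since $M(0)=0$ and $M'$ has Lipschitz constant $2$,
\begin{equation}\label{M}
|M(k_1+k_2)-M(k_1)-M(k_2)|\le2|k_1k_2|.
\end{equation}
The left side vanishes when $|k_1|,|k_2|\le8k_0$. Hence $\|\Omega c\|\le\|\partial_xc\|\lesssim\|u\|_W\|u\|_*$. Also $\|[\Omega,u]\|_{L^2\to L^2}\le\|u\|_W$, because $|\omega'|\le1$. The second line is therefore $\Ord(\epsilon^2\|R\|_{H^2}^2)$.

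In $\partial_tE_2$, the linear part of $\partial_tU$ contributes $-\T_{iq}(U,U,U)$, which cancels the first line. Three terms remain. In the $j$th, the symbol is $i\sigma_j\omega(k_j)q/\Phi$ and the $j$th argument is $\frac12u^2$. By \eqref{tri} and \eqref{inputs}, each is $\Ord(\epsilon^2\|R\|_{H^2}^2)$.
\end{proof}

\section{The Long Wave Estimate}

It remains to bound $\psi P_\epsilon r$ and $B(\psi,R)$. Long waves in $R_\sigma$ travel along the lines $x=y-\sigma s$, and we first measure the packet on such a line. The function
\[
a^*(X)=|a(X,0)|+\int_0^{T_0}|\partial_Ta(X,T)|\,dT
\]
is bounded in $L^2$ and dominates $|a(X,T)|$ for every $T$. Since $c_g\ne\pm1$, we have, uniformly in $y$ and $\sigma$,
\begin{equation}\label{cross}
\int_0^{T_0/\epsilon^2}|\psi(y-\sigma s,s)|^2\,ds\le4\epsilon^2\int_{\mathbb R}a^*\big(\epsilon y+\epsilon(c_g-\sigma)s\big)^2\,ds\lesssim\epsilon .
\end{equation}
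Fix $t\le t_*$ and put
\[
Y=Y(t)=\Big(\epsilon^2\int_0^t\|R(s)\|_{H^2}^2\,ds\Big)^{1/2},\qquad
\rho_{\mu,\sigma}(y)=\sup_{0\le s\le t}|P_\mu R_\sigma(y-\sigma s,s)| .
\]

\begin{proposition}\label{long}
If $\epsilon\le\mu\le\epsilon^{3/4}$, then $\|\rho_{\mu,\sigma}\|\lesssim\epsilon^2+\mu\epsilon^{-1/2}Y$.
\end{proposition}

\begin{proof}
By \eqref{error},
\begin{gather*}
(\partial_t-\sigma\partial_x)P_\mu R_\sigma=\sigma\partial_xP_\mu(\psi r)+h,\\
h=\sigma(\Omega-\partial_x)P_\mu(R_\sigma+n)+\sigma\partial_xP_\mu\big((u^a-\psi)r+\tfrac12r^2\big)+P_\mu\Res_\sigma .
\end{gather*}
We use $\omega(k)-k=\Ord(k^3)$, Bernstein's inequality $\|P_\mu(r^2)\|\lesssim\mu^{1/2}\|r\|^2$, Lemma \ref{ansatz} and \eqref{boot}. They give
\[
\|h\|\lesssim\mu\big(\mu^2+\epsilon^2+\mu^{1/2}\epsilon^{11/8}\big)\|R\|_{H^2}+\epsilon^{9/2}\lesssim\mu\epsilon^{3/2}\|R\|_{H^2}+\epsilon^{9/2}.
\]
As $\int_0^t\|R\|_{H^2}\,ds\lesssim\epsilon^{-2}Y$, we obtain $\int_0^t\|h\|\,ds\lesssim\mu\epsilon^{-1/2}Y+\epsilon^{5/2}$.

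For the main term, let $I(y)=\int_0^t|\psi r|(y-\sigma s,s)\,ds$. By Cauchy--Schwarz and \eqref{cross},
\[
\|I\|^2\lesssim\epsilon\int_{\mathbb R}\int_0^t|r(y-\sigma s,s)|^2\,ds\,dy\lesssim\epsilon^{-1}Y^2 .
\]
The operator $\partial_xP_\mu$ is convolution with a kernel $\kappa$ satisfying $\|\kappa\|_{L^1}\lesssim\mu$. Integrating the transport equation along $x=y-\sigma s$ gives
\[
\rho_{\mu,\sigma}(y)\le|P_\mu R_\sigma(y,0)|+(|\kappa|*I)(y)+\int_0^t|h(y-\sigma s,s)|\,ds .
\]
Take the $L^2$ norm in $y$ and recall that $\|R(0)\|\lesssim\epsilon^2$.
\end{proof}

\begin{corollary}\label{cor}
For $t\le t_*$,
\[
\epsilon^{-2}\int_0^t\|\psi P_\epsilon r\|^2\,ds\lesssim\epsilon^3+Y(t)^2,\qquad
\|B(\psi,R)\|\lesssim\epsilon^{13/8},\qquad\|\Lambda B(\psi,R)\|_{L^\infty}\lesssim\epsilon^2 .
\]
\end{corollary}

\begin{proof}
First take $\mu=\epsilon$. A second use of \eqref{cross} gives
\[
\int_0^t\|\psi P_\epsilon R_\sigma\|^2ds\le\int_{\mathbb R}\rho_{\epsilon,\sigma}(y)^2\int_0^t|\psi(y-\sigma s,s)|^2\,ds\,dy\lesssim\epsilon(\epsilon^4+\epsilon Y^2),
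\]
which proves the first bound. Next take $\mu=\epsilon^{3/4}$. By \eqref{boot} we have $Y\lesssim\epsilon^{11/8}$, so $\|P_\mu R(t)\|\lesssim\epsilon^{13/8}$. Therefore
\[
\|QR\|\le\epsilon^{-1}\|P_\mu R\|+\mu^{-1}\|R\|\lesssim\epsilon^{5/8},\qquad \|QR\|^{1/2}\|R\|^{1/2}\lesssim\epsilon .
\]
The other two bounds now follow from \eqref{B2} and \eqref{Binf}.
\end{proof}

\section{Error Estimates}

We integrate Proposition \ref{evolution} and insert Corollary \ref{cor}. Since $|E(0)|\lesssim\epsilon^4$, this gives $E(t)\lesssim\epsilon^3+Y(t)^2$. By \eqref{coercive} and the bound on $\|B(\psi,R)\|$,
\[
\|R(t)\|_{H^2}^2\le C\epsilon^3+C\epsilon^2\int_0^t\|R(s)\|_{H^2}^2\,ds,\qquad0\le t\le t_*,
\]
where $C$ depends only on $k_0,C_1,T_0$. Gronwall's inequality yields
\[
\|R(t)\|_{H^2}^2\le Ce^{CT_0}\epsilon^3 .
\]
For small $\epsilon$ this is strictly stronger than \eqref{boot}. By continuity, the solution exists and obeys this bound on all of $[0,T_0/\epsilon^2]$. Together with \eqref{close}, this proves \eqref{goal} for the truncated system, uniformly in $L$. Proposition \ref{limit} below removes the truncation and gives uniqueness. The bound in the supremum norm follows by Sobolev embedding, after enlarging $C_2$. This proves Theorem \ref{main}.\qed

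\section{Appendix}

We first prove the two symbol bounds used in Section 3. Both are uniform in $L$.

\begin{lemma}\label{phase}
If $N\ge k_0/2$, then $|\Phi|\gtrsim\min(1,m)$.
\end{lemma}

\begin{proof}
The numbers $|k_j|$ are $m\le l\le N=m+l$, with $l\ge k_0/4$. Up to sign, $\Phi=\omega(N)\pm\omega(l)\pm\omega(m)$. This is at least $\omega(m)$ unless both signs are negative. So in every case
\[
|\Phi|\ge\omega(m)+\omega(l)-\omega(m+l)=\int_0^m\big(\omega'(s)-\omega'(s+l)\big)\,ds .
\]
The integrand is nonnegative. For $s\le1$ it is at least $\omega'(s)-\omega'(s+k_0/4)\gtrsim1$, by strict concavity on $[0,L]$.
\end{proof}

\begin{lemma}\label{symbol}
If $N>16k_0$ and $m>0$, then $(1+\omega(N))\,|q/\Phi|\lesssim(1+m)N^4$.
\end{lemma}

\begin{proof}
We have $1\lesssim\omega(N)\le N^{1/2}$. By Lemma \ref{phase}, any term with $|q_j|\lesssim mN^{7/2}$ satisfies the claim. This covers $q_3$, since $|q_3|\le2|k_3|^{3/2}|k_1k_2k_3|$ by \eqref{M}. It also covers $q_1$ and $q_2$ if $m=|k_2|$ or $m=|k_3|$, for then both are $\Ord(m^2N^{5/2})$.

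Otherwise $m=|k_1|$, and $k_2,k_3$ have opposite signs and modulus at least $N/2$. Then $|\omega(k_2)+\omega(k_3)|\lesssim mN^{-1/2}$ by \eqref{omega}, which covers $q_2$. Finally, $q_1$ vanishes unless $\sigma_2=-\sigma_3$. In that case $\sigma_2\omega(k_2)$ and $\sigma_3\omega(k_3)$ have the same sign, so $|\Phi|\ge\omega(N)$, while $|q_1|\le mN^4$.
\end{proof}

From here on $\Omega$ is the original operator, and $\Omega_L$ is its truncation.

\begin{proposition}\label{limit}
As $L\to\infty$, the solutions of Section 6 with fixed initial data converge in $C([0,T_0/\epsilon^2],H^1\times H^1)$. The limit satisfies \eqref{goal}, and it is the unique solution of \eqref{system} in $C([0,T_0/\epsilon^2],H^2\times H^2)$ with these data.
\end{proposition}

\begin{proof}
Suppose $(u,v)$ and $(\tilde u,\tilde v)$ are bounded in $H^2$, with time derivatives bounded in $H^1$. Suppose they solve \eqref{system} up to errors of size $\eta$ in $L^2$, and that $|u+\tilde u|\le\frac12$. Put
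\[
D=\int(1+u+\tilde u)(u-\tilde u)^2+(v-\tilde v)^2\,dx .
\]
By antisymmetry, for some $C$ depending on these bounds,
\[
\partial_tD=\int\partial_t(u+\tilde u)\,(u-\tilde u)^2\,dx+\Ord(\eta D^{1/2})\le C(D+\eta^2).
\]
Since $\|(\Omega-\Omega_L)h\|\lesssim L^{-1}\|h\|_{H^2}$, Gronwall's inequality shows that the truncated solutions are Cauchy in $L^2$, uniformly in time. By interpolation they converge in $H^1$. The limit solves \eqref{system}, satisfies \eqref{goal}, and is weakly continuous in $H^2$. For uniqueness take $\eta=0$. The condition $|u+\tilde u|\le\frac12$ holds near any time at which a second solution agrees with ours, so they agree throughout.

To prove strong continuity, let $(w,z)=\partial_x^2(u,v)$ and $e_\mu=\int(1+2u)(P_\mu w)^2+(P_\mu z)^2\,dx$. Then
\[
\partial_te_\mu=2\int\partial_tu\,(P_\mu w)^2\,dx+4\int P_\mu z\;\Omega\Big([P_\mu,u]w+P_\mu\big((\partial_xu)^2\big)\Big)\,dx .
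\]
The operator $\Omega[P_\mu,u]=[\Omega P_\mu,u]-[\Omega,u]P_\mu$ is bounded on $L^2$ uniformly in $\mu$, because the symbols of $\Omega P_\mu$ and $\Omega$ are uniformly Lipschitz. Also $(\partial_xu)^2$ is bounded in $H^1$. So the $e_\mu$ are uniformly Lipschitz in $t$, and their limit $\int(1+2u)w^2+z^2\,dx$ as $\mu\to\infty$ is continuous. Since $u$ is continuous in $L^\infty$ and $(w,z)$ is weakly continuous in $L^2$, it follows that $(w,z)$ is continuous in $L^2$.
\end{proof}

\end{document}
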